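\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent\textit{Proof. }}{\hfill$\Box$\medskip\par}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\db}{\mathbf{db}}
\newcommand{\tu}[1]{\mathbf{#1}}
\newcommand{\ACQ}{\textbf{ACQ}}
\newcommand{\FACQ}{\textbf{F-ACQ}}
\newcommand{\FAFO}{\textbf{F-AFO}}
\newcommand{\FFO}{\textbf{F-FO}}

\begin{document}

\title{The complexity of acyclic conjunctive queries\\ through sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the evaluation problem for acyclic conjunctive queries with inequalities ($\neq$), over relations or over unary functions. Durand and Grandjean proved that it is \textit{fixed-parameter linear}, that is, solvable in time $f(|Q|)\cdot|\db|\cdot|Q(\db)|$.

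We give a short proof of this theorem. Each solution of the query without its inequalities receives as weight the product of the numbers $(x-y)^2$, one for each inequality $x\neq y$. The total weight is nonzero exactly when some solution satisfies all the inequalities. Once the product is expanded, this total is computed by the usual algorithm for acyclic queries \textit{without} inequalities. No samples, representative sets or hash functions are needed.

The algorithm is deterministic and runs in the original machine model. It gives $f(|Q|)=O(3^k|Q|^3)$ for a query with $k$ inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

Acyclic conjunctive queries are the basic tractable case of query evaluation. By the algorithm of Yannakakis~\cite{Yan81}, the result of such a query $Q$ on a database $\db$ is computed in time $O(|Q|\cdot|\db|\cdot|Q(\db)|)$. This algorithm works along a tree of atoms, and an inequality $x\neq y$ between distant atoms destroys the locality on which it depends. Papadimitriou and Yannakakis~\cite{PY99} showed by color coding that arbitrary inequalities can nevertheless be handled in time $f(|Q|)\cdot|\db|\cdot|Q(\db)|\cdot\log^2|\db|$. Durand and Grandjean~\cite{DG06} removed the logarithmic factors. Their main theorem \cite[Theorem~5]{DG06} says that acyclic universal formulas over unary functions, with at most one free variable, can be evaluated in time $f(|\varphi|)\cdot|D|$ on a structure of domain $D$.

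The proofs of the linear bound that we know all replace a large table by a summary of bounded size. In~\cite{DG06} the summary is the set of \textit{minimal samples}. Bagan, Durand and Grandjean~\cite{BDG07} use minimal covers and representative sets, and also obtain constant delay for free-connex queries (see the survey~\cite{Dur20}). Koutris, Milo, Roy and Suciu~\cite{KMRS17} use a small equivalent subrelation, extracted from a tree of forbidden tuples. In each case one has to define the summary, bound its size, compute it in linear time, and then carry it through the query by rewriting the formula or the query plan.

In this paper, these four steps are replaced by an identity. Regard the elements of the domain as integers. If $J$ is a set of assignments, some member of $J$ satisfies $x_1\neq y_1\wedge\dots\wedge x_k\neq y_k$ if and only if
\[
\sum_{J}\ (x_1-y_1)^2\cdots(x_k-y_k)^2\ \neq\ 0.
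\]
The product expands into $3^k$ monomials. A monomial puts a separate weight on each variable, so it creates no link between variables. When $J$ is defined by an acyclic query, each monomial can therefore be summed in one pass from the leaves to the root. This pass (Lemma~\ref{lem:sum}) and the expansion (Theorem~\ref{thm:main}) make up the whole proof. The integers involved fill a number of registers that depends on the query only, so school arithmetic suffices.

For completeness, we also derive the other bounds in the summary table of~\cite{DG06}, as well as enumeration with linear delay. These derivations follow the lines of that paper, but none of its results is assumed.

\medskip

The ingredients of the proof come from earlier work. The closest is that of Brand, Dell and Husfeldt~\cite{BDH18}, who detect a simple path of given length by summing a squared Vandermonde determinant over all walks. This is the sum above in the case where the query is a path and all variables must be distinct. They evaluate it in an exterior algebra; see also~\cite{BP21}, and~\cite{BCKN15} for an earlier use of squares to prevent cancellation. The idea of decomposing a conjunction of inequalities into products of unary factors appears in the work of Abo Khamis, Ngo, Olteanu and Suciu~\cite{ANOS19}. Their decomposition is Boolean, comes from families of colorings, and has a number of terms that grows with $\log|\db|$. That $x\neq y$ is the support of the low-rank matrix $x-y$ is a standard observation in communication complexity (see e.g.~\cite{dW03}). Weighted summation over acyclic queries is classical too (see e.g.~\cite{DM14}). Our contribution is to notice that a plain expansion of the squares, followed by this summation, proves the theorem of~\cite{DG06} for every acyclic query and every pattern of inequalities.

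\section{Preliminaries}\label{sec:prelim}

Structures have domain $D=[n]=\{1,\dots,n\}$, with $n\geq2$ and the natural order. Bold letters denote tuples. The \textit{result} $\varphi(\calS)$ of a formula $\varphi(y_1,\dots,y_m)$ on a structure $\calS$ is the set of tuples of $D^m$ that satisfy it. A class of formulas and its evaluation problem bear the same name. An \textit{inequality} is an atom built with $\neq$, and a \textit{comparison} is an atom built with some $\theta\in\{\neq,<,\leq,>,\geq\}$. We keep the names of the classes of~\cite{DG06}.

\subsection{Relational queries}

A conjunctive query is a formula $Q(\tu y)\equiv\exists\tu x: A_1\wedge\dots\wedge A_d$, where the $A_i$ are relational atoms. A \textit{join forest} of $Q$ is a forest on the $A_i$ in which the atoms that contain any given variable form a connected set. Three classes are considered.
\begin{itemize}
\item $\ACQ$ consists of the conjunctive queries that have a join forest.
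\item $\ACQ^{\neq}$ allows, in addition, arbitrary inequalities between variables.
\item $\ACQ^{+}$ allows comparisons instead. Each one is assigned either to an atom that contains both its variables, or to an edge of the join forest whose ends contain one variable each. No edge receives two comparisons.
\end{itemize}
We assume that every variable occurs in some $A_i$; otherwise, add a unary atom interpreted by $D$. A query is \textit{strict} if one atom contains all its free variables. The subscript $1$, as in $\ACQ_1^{\neq}$, restricts a class to its strict queries.

A join forest, when one exists, can be found in time $O(|Q|)$~\cite{TY84}. For $\ACQ^+$ we suppose that the forest and the assignment of comparisons come with the query. Searching for them would only add a time that depends on $Q$ alone.

\subsection{Functional queries}

A \textit{functional} structure $\calF$ consists of unary predicates and unary functions.\footnote{Constants are treated as constant functions. Partial functions under relativized quantifiers, as in~\cite{DG06}, are covered by extending the functions arbitrarily and writing each relativization as a unary atom.} A \textit{term} $f(x)$ is a possibly empty composition of function symbols applied to a variable. A conjunctive functional query $\varphi$ is an existentially quantified conjunction of literals $U(f(x))$, $\neg U(f(x))$ and $f(x)=g(y)$. Its graph $G_\varphi$ has the variables as vertices, and joins two distinct variables when they occur in a common equality.
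\begin{itemize}
\item $\FACQ$ consists of the queries for which $G_\varphi$ is a forest.
\item $\FACQ^{\neq}$ allows, in addition, arbitrary inequalities $f(x)\neq g(y)$. They do not contribute to $G_\varphi$.
\item $\FACQ^{+}$ allows comparisons $f(x)\,\theta\,g(y)$ instead. Two distinct variables share at most one comparison, and $G_\varphi$ must remain a forest when such pairs are added as edges. (In~\cite{DG06} these pairs have to be edges already.)
\item $\FAFO$ consists of the formulas $\forall\tu x:\bigwedge_i C_i$, where each $C_i$ is a clause such that $\exists\tu x\,\neg C_i$ is in $\FACQ^{\neq}$.
\end{itemize}
Here \textit{strict}, again marked by the subscript $1$, means that there is at most one free variable.

\subsection{Model of computation}

As in~\cite{DG06}, we use a deterministic RAM with uniform cost, whose addresses and register contents must stay within the time bound. The only arithmetic instructions we need are addition, subtraction and comparison. The size $|\varphi|$ of a formula is its number of symbols. A relation has size its arity times its cardinality, and $|\db|$ is $n$ plus the sizes of the relations. In time bounds, the size of a result is taken to be at least $1$.

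Two standard facts are used. The first is radix sort~\cite{AHU74}. The second shows that our arithmetic respects the bound on register contents (see~\cite{GJ22} for much more on this subject).

\begin{fact}\label{fact:sort}
A list of $O(n)$ items with keys in $[n]^l$ can be sorted by key in time $O((l+1)n)$.
\end{fact}

\begin{fact}\label{fact:arith}
After a precomputation in time $O(n)$, integers of absolute value at most $n^c$, where $c\geq1$, can be added, multiplied and compared with zero in time $O(c^2)$. Each is stored in $O(c)$ registers of content $O(n)$.
\end{fact}

\begin{proof}
Let $B=\lceil\sqrt n\,\rceil$, so that $n\leq B^2\leq4n$. Store an integer as a sign and $O(c)$ digits in base $B$. By counting and repeated addition, one finds $B$ in time $O(n)$ and tabulates the product of any two digits, as well as the quotient and remainder by $B$ of each integer up to $B^2$. With these tables, each of the $O(c^2)$ digit operations of the school algorithms takes constant time, and so does the conversion of an element of $[n]$.
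\end{proof}

\section{From relational queries to functional queries}\label{sec:translate}

This section is needed for the relational corollaries only. The translation is that of~\cite{DG06}, in which tuples become elements. We keep the free variables as extra leaves, so that the two queries have the same result.

\begin{proposition}\label{prop:translate}
Let $Q$ be in $\ACQ$ (resp.\ $\ACQ^{\neq}$, $\ACQ^+$). In time $O(|Q|\cdot|\db|)$ one can compute a functional structure $\calF$ with at most $|\db|$ elements and a query $\varphi$ in $\FACQ$ (resp.\ $\FACQ^{\neq}$, $\FACQ^+$) such that $\varphi(\calF)=Q(\db)$. The query $\varphi$ has size $O(|Q|)$ and as many inequalities as $Q$.

If $Q$ is strict, one can instead choose $\varphi$ strict, with $Q(\db)$ computable from $\varphi(\calF)$ in time $O(|Q|\cdot|\db|)$.
\end{proposition}

\begin{proof}
The elements of $\calF$ are those of $D$, followed by the tuples of the relations that occur in $Q$. A predicate $T_R$ marks the tuples of $R$. For $j$ up to the largest arity in $Q$, the function $\pi_j$ returns the $j$th entry of a tuple, and $1$ where this is undefined.

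Root the join forest and take a new variable $t_i$ for each atom $A_i$. If a variable $z$ first occurs in $A_i$ at position $j$, write $z^{(i)}$ for the term $\pi_j(t_i)$. Let $\varphi(\tu y)$ be the conjunction of the following atoms, with the $t_i$ existentially quantified:
\begin{enumerate}
\item $T_R(t_i)$, where $R$ is the relation of $A_i$;
\item $\pi_j(t_i)=z^{(i)}$, whenever $z$ occurs in $A_i$ at position $j$;
\item $z^{(i)}=z^{(h)}$, whenever $z$ occurs in $A_i$ and in its parent $A_h$;
\item $z^{(i)}\,\theta\,w^{(h)}$, for each inequality or comparison $z\,\theta\,w$, where $A_i$ contains $z$ and $A_h$ contains $w$ (for $\ACQ^+$, use the assigned atom or edge);
\item $y=y^{(i)}$, for each free variable $y$ and one atom $A_i$ that contains it.
\end{enumerate}
The atoms that contain a given variable are connected. Hence items 1--3 hold exactly when the $t_i$ are the images of the $A_i$ under one assignment that satisfies them all. Items 4 and 5 then give $\varphi(\calF)=Q(\db)$. The graph $G_\varphi$ is a subgraph of the join forest with one leaf added for each free variable, so $\varphi$ is in the stated class. Each symbol of $Q$ accounts for $O(1)$ symbols of $\varphi$.

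If $A_1$ contains all the free variables, omit item 5 and leave only $t_1$ free. Then $Q(\db)$ is a projection of the set of tuples $\varphi(\calF)$, and duplicates are removed by Fact~\ref{fact:sort}.
\end{proof}

\section{Weighted sums over a tree}\label{sec:sum}

This section recalls the counting form of Yannakakis' algorithm. Inequalities play no part in it.

\begin{definition}
A {\em tree formula} is a formula
\[
\psi(x_1,\dots,x_d)\equiv\bigwedge_{1\leq i\leq d}\gamma_i(x_i)\ \wedge\bigwedge_{2\leq i\leq d}\tu u_i(x_{p(i)})=\tu v_i(x_i),
\]
where $p(i)<i$, each $\gamma_i$ is a conjunction of literals in the single variable $x_i$, and $\tu u_i,\tu v_i$ are tuples of terms of the same length $l_i\geq0$. An empty conjunction is true and counts as one symbol.
\end{definition}

The quantifier-free part of an $\FACQ$ query $\varphi$ can be written as a tree formula of size $O(|\varphi|)$, with any chosen variable as $x_1$. To do so, complete the forest $G_\varphi$ into a tree by edges with $l_i=0$, root it at $x_1$, and number parents before their children.

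\bigskip

\noindent\textsc{Tree-Sum}\\
\begin{tabular}{rl}
\textbf{Input:} & \parbox[t]{290pt}{a functional structure $\calF$ of domain $D=[n]$, a tree formula $\psi(x_1,\dots,x_d)$ and weights $w_1,\dots,w_d:D\to\mathbb Z$.}\\[18pt]
\textbf{Output:} & \parbox[t]{290pt}{for each $a\in D$, the integer $\displaystyle W(a)=\sum_{\tu a\in\psi(\calF),\ a_1=a}\ \prod_{i=1}^d w_i(a_i)$.}
\end{tabular}

\begin{lemma}\label{lem:sum}
Problem \textsc{Tree-Sum} can be solved in $O(|\psi|\cdot n)$ steps, where an addition or a multiplication of integers counts as one step. If $|w_i(b)|\leq n^{c_i}$ for all $i$ and $b$, with $c_i\geq0$, then all the sums and products computed have absolute value at most $n^{c_1+\dots+c_d+d}$.
\end{lemma}

\begin{proof}
Set $w_i(b)$ to $0$ whenever $\gamma_i(b)$ fails, and delete the $\gamma_i$. This leaves $W$ unchanged. If $d=1$, then $W=w_1$. Otherwise, let $p=p(d)$. The variable $x_d$ occurs only in $\tu u_d(x_p)=\tu v_d(x_d)$. Summing over $a_d$ first thus replaces the factor $w_d(a_d)$ by $h(a_p)$, where
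\[
h(a)=\sum_{b\in D,\ \tu v_d(b)=\tu u_d(a)}w_d(b).
\]
To compute $h$, sort together the elements $a\in D$ with key $\tu u_d(a)$ and the elements $b\in D$ with key $\tu v_d(b)$. In each group of equal keys, add up the $w_d(b)$ and give the total to each $a$. Now replace $w_p$ by the product $w_ph$ and delete $x_d$. This is an instance with $d-1$ variables and the same output, and we continue with it.

By Fact~\ref{fact:sort}, a round costs $O(n)$ steps per symbol that it deletes from $\psi$, which gives the time bound. It replaces $c_p$ by $c_p+c_d+1$ and removes $c_d$ and one variable. So the quantity $c_1+\dots+c_d+d$ does not change, which gives the bound on the integers.
\end{proof}

\section{The complexity of functional queries}\label{sec:main}

The idea can be seen on a query with one inequality:
\[
\varphi(x)\equiv\exists y\,\exists z:\ u(x)=v(y)\wedge u'(y)=v'(z)\wedge f(x)\neq g(z).
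\]
Fix $x=a$ and let $(y,z)$ range over the solutions of the two equalities. Then $\varphi(a)$ holds if and only if
\[
\sum_{(y,z)}\bigl(f(a)-g(z)\bigr)^2\ =\ f(a)^2\sum_{(y,z)}1\ -\ 2f(a)\sum_{(y,z)}g(z)\ +\ \sum_{(y,z)}g(z)^2
\]
is nonzero. The inequality closed a cycle through $x$, $y$ and $z$, but the three sums on the right involve only the path. Lemma~\ref{lem:sum} computes them for all $a$ at once.

The general case is no harder. The next statement is Theorem~5 of~\cite{DG06}, together with its existential form and an explicit constant.

\begin{theorem}\label{thm:main}
The problems $\FAFO_1$ and $\FACQ_1^{\neq}$ can be solved in time $O(3^k|\varphi|^3\cdot|D|)$. Here $k\leq|\varphi|$ is the largest number of unnegated equalities in a clause for $\FAFO_1$, and the number of inequalities for $\FACQ_1^{\neq}$.
\end{theorem}

\begin{proof}
The result of $\forall\tu x\bigwedge_iC_i$ is the complement of the union of the results of the queries $\exists\tu x\,\neg C_i$, from which unused quantifiers can be dropped. So it suffices to treat $\FACQ_1^{\neq}$. A query without free variable is handled by freeing one variable and testing whether the result is empty. We may therefore write
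\[
\varphi(x_1)\equiv\exists x_2\dots\exists x_d:\ \psi(x_1,\dots,x_d)\wedge\bigwedge_{j=1}^k f_j(x_{q_j})\neq g_j(x_{r_j}),
\]
where $\psi$ is a tree formula. The terms take their values in $[n]\subseteq\mathbb Z$. For $a\in D$, let
\[
S(a)=\sum_{\tu a\in\psi(\calF),\ a_1=a}\ \prod_{j=1}^k\bigl(f_j(a_{q_j})-g_j(a_{r_j})\bigr)^2.
\]
A summand is positive if $\tu a$ satisfies all the inequalities, and zero otherwise. Hence
\[
\varphi(\calF)=\{a\in D:\ S(a)\neq0\}.
\]

It remains to compute $S$. Expanding each square gives
\[
\prod_{j=1}^k\bigl(f_j(a_{q_j})-g_j(a_{r_j})\bigr)^2=\sum_{\tu e\in\{0,1,2\}^k}\lambda_{\tu e}\prod_{j=1}^k f_j(a_{q_j})^{e_j}\,g_j(a_{r_j})^{2-e_j},
\]
where $\lambda_{\tu e}=(-2)^{\mathrm{card}\{j:\,e_j=1\}}$. Once its factors are grouped by variable, the last product reads $\prod_{i=1}^dw_i^{\tu e}(a_i)$, with
\[
w_i^{\tu e}(b)=\prod_{j:\,q_j=i}f_j(b)^{e_j}\prod_{j:\,r_j=i}g_j(b)^{2-e_j}.
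\]
Therefore $S=\sum_{\tu e}\lambda_{\tu e}W_{\tu e}$, where $W_{\tu e}$ is the output of \textsc{Tree-Sum} for $\psi$ and the weights $w_1^{\tu e},\dots,w_d^{\tu e}$. By Lemma~\ref{lem:sum}, computing all the weights, all the $W_{\tu e}$ and $S$ takes $O(3^k|\varphi|\cdot n)$ steps.

For each $\tu e$, the $d$ weights have $2k$ factors from $[n]$ in total, so the lemma applies with $c_1+\dots+c_d=2k$. Since $\sum_{\tu e}|\lambda_{\tu e}|=4^k$, no integer computed exceeds $4^kn^{2k+d}\leq n^{4k+d}$ in absolute value. By Fact~\ref{fact:arith}, each step takes time $O(|\varphi|^2)$.
\end{proof}

\begin{remark}[On the constants]\label{rem:const}
The formula is never rewritten. This is why the constant is a single exponential, whereas in~\cite{DG06} each eliminated variable brings up to $k!$ samples and a new conversion to conjunctive normal form. Moreover, the tuples $\tu e$ can be treated one after the other, so $O(|\varphi|^2\cdot n)$ working registers suffice.
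\end{remark}

For $\FACQ_1$ and $\FACQ_1^+$, the pass of Lemma~\ref{lem:sum} can be made with truth values in place of integers. The argument is that of \cite[Theorem~7]{DG06}.

\begin{theorem}\label{thm:plus}
The problems $\FACQ_1$ and $\FACQ_1^+$ can be solved in time $O(|\varphi|\cdot|D|)$.
\end{theorem}

\begin{proof}
As above, let $x_1$ be free. Write the quantifier-free part as a tree formula in which each edge may also carry one comparison $f_i(x_{p(i)})\,\theta_i\,g_i(x_i)$. Let $X_i$ be the set of elements that satisfy $\gamma_i$. For $i=d,\dots,2$, eliminate $x_i$ as follows: keep in $X_{p(i)}$ only those $a$ for which some $b\in X_i$ satisfies $\tu u_i(a)=\tu v_i(b)$ and the comparison, if there is one. At the end, $X_1=\varphi(\calF)$.

To perform a round, group the elements $a$ and $b$ by key as in Lemma~\ref{lem:sum}. If there is no comparison, any $b$ in the group of $a$ will do. Otherwise it suffices to try two elements $b$ of that group, one with the least and one with the greatest value $g_i(b)$. This is clear for $<,\leq,>,\geq$. For $\neq$, if both extreme values equal $f_i(a)$, then all values do. The rounds take time $O(|\varphi|\cdot n)$ in total.
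\end{proof}

We now allow any number of free variables.

\begin{theorem}\label{thm:general}
The problem $\FACQ^{\neq}$ can be solved in time $O(3^k|\varphi|^3\cdot|D|\cdot|\varphi(\calF)|)$, where $k$ is the number of inequalities. The problems $\FACQ$ and $\FACQ^+$ can be solved in time $O(|\varphi|\cdot|D|\cdot|\varphi(\calF)|)$.
\end{theorem}

\begin{proof}
Let $y_1,\dots,y_m$ be the free variables; the case $m=0$ is already settled. Given $a_1,\dots,a_{i-1}$, consider the set of all $a_i$ such that $(a_1,\dots,a_i)$ is a prefix of a tuple of $\varphi(\calF)$. This set is the result of a strict query of the same class, of size $O(|\varphi|)$ and with the same inequalities. Indeed, quantify every variable except $y_i$, and for each $h<i$ add an atom $U_h(y_h)$, where $U_h$ is a new predicate interpreted by $\{a_h\}$.

Starting from the empty tuple, use these strict queries to explore the prefixes depth first, and output those of length $m$. Each tuple of $\varphi(\calF)$ is output exactly once. One strict query is evaluated for the empty tuple and one for each nonempty proper prefix. Their number is at most $1+(m-1)\,\mathrm{card}(\varphi(\calF))\leq|\varphi(\calF)|$, and Theorems~\ref{thm:main} and~\ref{thm:plus} give the bounds.
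\end{proof}

Let $\FFO_1^{var2}$ be the class of first-order functional formulas that use only two variables, possibly quantified many times, and have at most one free variable.

\begin{corollary}\label{cor:twovar}
The problem $\FFO_1^{var2}$ can be solved in time $f(|\varphi|)\cdot|D|$ for some function $f$.
\end{corollary}

\begin{proof}
Write $\forall$ as $\neg\exists\neg$ and take a subformula $\exists y\,\chi(x,y)$ with $\chi$ quantifier-free. Put $\chi$ in disjunctive normal form. A graph on two vertices is a forest, so the subformula is a disjunction of $\FACQ_1^{\neq}$ queries. Evaluate it by Theorem~\ref{thm:main}, replace it by a new unary predicate or a truth value, and repeat until no quantifier is left.
\end{proof}

\section{Application to relational queries}

\begin{corollary}\label{cor:rel}
An $\ACQ^{\neq}$ query $Q$ with $k$ inequalities can be evaluated in time $O(3^k|Q|^3\cdot|\db|\cdot|Q(\db)|)$. An $\ACQ$ or $\ACQ^+$ query can be evaluated in time $O(|Q|\cdot|\db|\cdot|Q(\db)|)$. For strict queries, both bounds hold without the factor $|Q(\db)|$.
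\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:translate}. Then use Theorem~\ref{thm:general} in the general case, and Theorem~\ref{thm:main} or~\ref{thm:plus} in the strict case.
\end{proof}

\section{Enumeration with linear delay}

An enumeration algorithm has \textit{linear delay} if, for a fixed query, the time before its first output, between two outputs and after its last output is linear in the size of the structure.

\begin{corollary}\label{cor:enum}
The result of a query in $\FACQ^{\neq}$, $\FACQ$, $\FACQ^+$, $\ACQ^{\neq}$, $\ACQ$ or $\ACQ^+$ can be enumerated without repetition, with linear delay and in linear space.
\end{corollary}

\begin{proof}
In the search of Theorem~\ref{thm:general}, every nonempty prefix visited leads to an output. So at most $m$ strict queries are evaluated during each of the periods above. Besides the space for one strict query (see Remark~\ref{rem:const}), the search stores $O(m)$ subsets of $D$. The relational case follows because Proposition~\ref{prop:translate} preserves the result.
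\end{proof}

\section{Conclusion: summary and further questions}

The table collects the bounds proved above, up to constant factors. In it, $\varphi$ is the query, $\calS$ is the input structure, and $k$ is as in Theorem~\ref{thm:main}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}\hline
\textbf{Query problems} & \textbf{Time}\\ \hline\hline
$\ACQ_1^{\neq}$, $\FACQ_1^{\neq}$, $\FAFO_1$ & $3^k|\varphi|^3\cdot|\calS|$\\ \hline
$\ACQ^{\neq}$, $\FACQ^{\neq}$ & $3^k|\varphi|^3\cdot|\calS|\cdot|\varphi(\calS)|$\\ \hline
$\ACQ_1$, $\ACQ_1^+$, $\FACQ_1$, $\FACQ_1^+$ & $|\varphi|\cdot|\calS|$\\ \hline
$\ACQ$, $\ACQ^+$, $\FACQ$, $\FACQ^+$ & $|\varphi|\cdot|\calS|\cdot|\varphi(\calS)|$\\ \hline
$\FFO_1^{var2}$ & $f(|\varphi|)\cdot|\calS|$\\ \hline
\end{tabular}
\end{center}

\noindent Two questions are not addressed here.
\begin{itemize}
\item Is there an equally short algebraic proof of the later theorem of~\cite{BDG07}, which gives constant delay for free-connex acyclic queries with inequalities?
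\item For a path whose variables must all be distinct, the method of~\cite{BDH18} evaluates the same sum at a cost that is single exponential in the number of \textit{variables}. For which other patterns of inequalities is this possible?
\end{itemize}

\begin{thebibliography}{BCKN15}

\bibitem[AHU74]{AHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\newblock {\em The Design and Analysis of Computer Algorithms}.
\newblock Addison-Wesley, 1974.

\bibitem[ANOS19]{ANOS19}
M.~Abo Khamis, H.~Q. Ngo, D.~Olteanu, and D.~Suciu.
\newblock Boolean tensor decomposition for conjunctive queries with negation.
\newblock In {\em International Conference on Database Theory}, 2019. arXiv:1712.07445.

\bibitem[BCKN15]{BCKN15}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
\newblock Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
\newblock {\em Information and Computation}, 243:86--111, 2015. Preliminary version: arXiv:1211.1505.

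\bibitem[BDG07]{BDG07}
G.~Bagan, A.~Durand, and E.~Grandjean.
\newblock On acyclic conjunctive queries and constant delay enumeration.
\newblock In {\em Computer Science Logic}, pages 208--222, 2007.

\bibitem[BDH18]{BDH18}
C.~Brand, H.~Dell, and T.~Husfeldt.
\newblock Extensor-coding.
\newblock In {\em ACM Symposium on Theory of Computing}, 2018. arXiv:1804.09448.

\bibitem[BP21]{BP21}
C.~Brand and K.~Pratt.
\newblock Parameterized applications of symbolic differentiation of (totally) multilinear polynomials.
\newblock In {\em ICALP}, 2021. See also: An algorithmic method of partial derivatives, arXiv:2005.05143.

\bibitem[DG06]{DG06}
A.~Durand and E.~Grandjean.
\newblock The complexity of acyclic conjunctive queries revisited.
\newblock arXiv:cs/0605008, 2006.

\bibitem[DM14]{DM14}
A.~Durand and S.~Mengel.
\newblock The complexity of weighted counting for acyclic conjunctive queries.
\newblock {\em Journal of Computer and System Sciences}, 80(1):277--296, 2014.

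\bibitem[Dur20]{Dur20}
A.~Durand.
\newblock Fine-grained complexity analysis of queries: from decision to counting and enumeration.
\newblock In {\em ACM Symposium on Principles of Database Systems}, 2020.

\bibitem[dW03]{dW03}
R.~de~Wolf.
\newblock Nondeterministic quantum query and communication complexities.
\newblock {\em SIAM Journal on Computing}, 32(3):681--699, 2003.

\bibitem[GJ22]{GJ22}
E.~Grandjean and L.~Jachiet.
\newblock Which arithmetic operations can be performed in constant time in the RAM model with addition?
\newblock arXiv:2206.13851, 2022.

\bibitem[KMRS17]{KMRS17}
P.~Koutris, T.~Milo, S.~Roy, and D.~Suciu.
\newblock Answering conjunctive queries with inequalities.
\newblock {\em Theory of Computing Systems}, 61(1):2--30, 2017. arXiv:1412.3869.

\bibitem[PY99]{PY99}
C.~Papadimitriou and M.~Yannakakis.
\newblock On the complexity of database queries.
\newblock {\em Journal of Computer and System Sciences}, 58(3):407--427, 1999.

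\bibitem[TY84]{TY84}
R.~E. Tarjan and M.~Yannakakis.
\newblock Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs.
\newblock {\em SIAM Journal on Computing}, 13(3):566--579, 1984.

\bibitem[Yan81]{Yan81}
M.~Yannakakis.
\newblock Algorithms for acyclic database schemes.
\newblock In {\em International Conference on Very Large Data Bases}, pages 82--94, 1981.

\end{thebibliography}

\end{document}
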